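\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main theorem}
\newtheorem*{aux}{Auxiliary lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\title{An asymptotic formula for high moments of random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harper determined the $2k$-th moment of the sum up to $x$ of a Steinhaus random
multiplicative function, for real $k$ up to a small multiple of
$\log x/\log\log x$, to within a factor $e^{O(k^2)}$. Asymptotic formulas are
known when $k$ is a fixed integer.

We prove an asymptotic formula for all real $k\to\infty$ with
$k=O(\log x/\log\log x)$. It also covers the pseudomoments of the Riemann zeta
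function. As an application, we show that in this range the formulas for fixed
$k$ remain true exactly when $k^3\log k=o(\log x)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Random multiplicative functions are the standard model for $n^{it}$ and for
Dirichlet characters, and the high moments of their partial sums are used to study
how large such sums can be. Let $f$ be completely multiplicative, with the $f(p)$
independent and uniform on the unit circle. For $0\le\beta\le 1/2$ and real $k\ge1$, put
\begin{equation}
 S(x):=\sum_{n\le x}\frac{f(n)}{n^\beta},\qquad
 M_k(x):=\E|S(x)|^{2k}
 =\lim_{T\to\infty}\frac1T\int_0^T\Big|\sum_{n\le x}\frac1{n^{\beta+it}}\Big|^{2k}dt .
\end{equation}
For $\beta=1/2$ these are the pseudomoments of the zeta function. For $\beta=0$ and
integer $k$, $M_k(x)$ counts the solutions of $n_1\cdots n_k=n_{k+1}\cdots n_{2k}$
with $1\le n_j\le x$. It is then also the mean of $|\sum_{n\le x}\chi(n)|^{2k}$ over
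the characters to any prime modulus exceeding $x^k$.

Write $L:=\log x$. For a fixed integer $k$, Conrey and Gamburd \cite{CGa} proved that
\begin{equation}\label{eq:CG}
 M_k(x)\sim a_k\,\mathrm{vol}(\mathcal P_k)\,L^{k^2}\qquad(\beta=1/2),
\end{equation}
where $\mathcal P_k$ is the polytope of doubly substochastic $k\times k$ matrices, and
\begin{equation}
 a_k:=\prod_p(1-1/p)^{k^2}\,{}_2F_1(k,k;1;1/p).
\end{equation}
Harper, Nikeghbali and Radziwi\l\l\ \cite{HNR}, and independently Heap and
Lindqvist \cite{HL}, proved that
\begin{equation}\label{eq:HNR}
 M_k(x)\sim a_k\binom{2k-2}{k-1}k^{1-k}\,\mathrm{vol}(\mathcal B_k)\,x^kL^{(k-1)^2}
 \qquad(\beta=0),
\end{equation}
where $\mathcal B_k$ is the Birkhoff polytope.

Questions about large values require $k$ to grow with $x$. Granville and
Soundararajan \cite{GS} gave uniform bounds for this purpose. Harper \cite{H} later
showed that, for $\beta=0$ and real $1\le k\le cL/\log L$,
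\begin{equation}\label{eq:Harper}
 M_k(x)=e^{-k^2\log k-k^2\log\log(2k)+O(k^2)}\,x^kL^{(k-1)^2}.
\end{equation}
Corresponding bounds for high pseudomoments are due to Brevig and Heap \cite{BrH}
and to Aymone, Heap and Zhao \cite{AHZ}. To our knowledge, the problem of finding an
asymptotic formula in Harper's range has remained open.

\subsection{Results}

Our main theorem gives such a formula whenever $k\to\infty$, and the small constant
$c$ may be replaced by any constant. To state it, define for $\sigma>1/2$
\begin{equation}\label{eq:Gv}
 G=G(\sigma):=\prod_p{}_2F_1(k,k;1;p^{-2\sigma}),\qquad
 v:=k\sum_p\frac{(\log p)^2}{p^{2\sigma}}\,
 \frac{{}_2F_1(k+1,k+2;2;p^{-2\sigma})}{{}_2F_1(k,k;1;p^{-2\sigma})},
\end{equation}
and put $\eta:=\sigma-\beta$ and $\delta:=2\sigma-1$. The function
$G(\sigma)(x^\eta/\eta)^{2k}$ is strictly log-convex and tends to infinity at both
ends of $(1/2,\infty)$. We call its minimizer the \emph{saddle point}. Next, define
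$\xi>0$ by
\begin{equation}
 \xi e^{\xi}=\frac{2k\log k}{L},
\end{equation}
and let
\begin{equation}
 \Gamma_r(a):=\int_a^\infty u^{r-1}e^{-u}du,\qquad \Gamma_r:=\Gamma_r(\xi),\qquad
 \Theta(\xi):=\frac{\Gamma_4}{2\Gamma_2^2}-\frac{2\Gamma_3^2}{3\Gamma_2^3}.
\end{equation}

\begin{main}
Fix $C>0$. Let $0\le\beta\le1/2$, let $k$ be real and sufficiently large in terms
of $C$, and suppose $k\log k\le C\log x$. Then, with $\sigma$ the saddle point,
\begin{equation}\label{eq:main}
 M_k(x)=\frac{G(\sigma)\,x^{2k\eta}\,e^{\Theta(\xi)}}
 {2\sqrt\pi\,\big(2\pi(1+\eta^2v)\big)^{k-1/2}}
 \left[1+O\left(\frac1{k^{1/10}}+\frac k{\log x}\right)\right].
\end{equation}
The implied constant depends only on $C$.
\end{main}

\noindent
Remarks: 1) The error term is $O(1/\log k)$ throughout the range. We have not tried
to optimize the exponent $1/10$. 2) The theorem does not give an asymptotic formula
for bounded non-integer $k$, and it does not treat $k\log k/\log x\to\infty$.

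\medskip
Here is an outline of the proof. Mellin inversion turns $M_k(x)$ into an integral,
over about $2k$ shifts, of a correlation of random Euler products. We expand the
logarithm of this correlation in the moments of the empirical distribution of the
shifts. The linear term fixes the saddle point, the quadratic term gives the
denominator in \eqref{eq:main}, and the cubic and quartic terms give $\Theta(\xi)$.
This scheme for integrals of growing dimension comes from the enumeration of
contingency tables; see Canfield and McKay \cite{CM} and Barvinok and Hartigan
\cite{BaH}.

Three things are needed to apply it here. In \S\ref{sec:euler} we obtain an expansion
whose radius and error term do not deteriorate with the number of shifts. In
\S\ref{sec:remote} we show that the shifts must form a single cluster. In
\S\ref{sec:frac} we handle the fractional part of $k$ and the sharp cutoff at $x$.

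\subsection{An application to the range of the formulas for fixed $k$}

Define
\begin{equation}
 C_k:=\frac{a_k\,e^{k^2+1/3}}{2\sqrt\pi\,(\pi k/2)^{k-1/2}},\qquad
 I(\xi):=\int_0^\xi(1-e^{-u})\Big(1+\frac1u\Big)du .
\end{equation}

\begin{cor}
In the range of the main theorem,
\begin{equation}\label{eq:cor}
 M_k(x)=C_k\exp\Big(k^2I(\xi)+O\Big(\frac{k^3}L+\frac1{k^{1/10}}\Big)\Big)\times
 \begin{cases}x^k(L/k)^{(k-1)^2},&\beta=0,\\ e^{-2}(L/k)^{k^2},&\beta=1/2.\end{cases}
\end{equation}
For integers $k\to\infty$ in this range, each of \eqref{eq:CG} and \eqref{eq:HNR}
holds if and only if $k^3\log k=o(\log x)$.
\end{cor}

\begin{proof}
We use the estimates \eqref{eq:Gprime}--\eqref{eq:sizes} below. Since
$\delta^{k^2}G\to a_k$ as $\delta\to0$, integrating \eqref{eq:Gprime} up to the
saddle point gives
\[
 \log G=\log a_k-k^2\log\delta+k^2\int_0^\xi\frac{1-e^{-u}}u\,du+O(k^2\delta).
\]
For $\beta\in\{0,1/2\}$, equation \eqref{eq:saddle} gives
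$\delta L=(k+4\beta)e^{-\xi}(1+O(\delta))$. Hence
\[
 2k\eta L-k^2\log\delta=(1-2\beta)kL+k^2\Big(\log\frac Lk+\xi+e^{-\xi}\Big)
 +8\beta^2+O\Big(k^2\delta+\frac1k\Big).
\]
Also, $1+\eta^2v$ equals $\frac k4(L/k)^2e^{O(\xi)}$ if $\beta=0$, and
$\frac k4(1+4/k)e^{O(\xi)}$ if $\beta=1/2$. As $\Theta(\xi)=1/3+O(\xi)$ and
$k\xi\ll k^2\delta\asymp k^3/L$, formula \eqref{eq:cor} follows from \eqref{eq:main}.

Now let $M_k^0(x)$ be the right side of \eqref{eq:CG} or \eqref{eq:HNR}. Letting
$x\to\infty$ in \eqref{eq:cor}, with $k$ fixed, determines the constant in $M_k^0$
up to a factor $1+O(k^{-1/10})$. Therefore
\[
 \log\big(M_k(x)/M_k^0(x)\big)=k^2I(\xi)+O(k^3/L+k^{-1/10}).
\]
The last assertion follows because $k^2I(\xi)\asymp k^3(\log k)/L$.
\end{proof}

The corollary identifies the unspecified term in \eqref{eq:Harper}. We have
$\log a_k=-k^2\log(2e^\gamma\log k)+o(k^2)$, as in \cite{CGo}. (The logarithm of the
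Euler factor is $k^2\log(1-1/p)+O(k/\sqrt p)$ for $p\le100k^2$, and $O(k^4/p^2)$ for
larger $p$.) So, as $k\to\infty$, that term equals
\[
 \big(1-\gamma-\log2+I(\xi)+o(1)\big)k^2 .
\]
The constants can be checked independently. Comparing \eqref{eq:cor} with
\eqref{eq:HNR} yields
$\mathrm{vol}(\mathcal B_k)\sim(2\pi)^{1/2-k}k^{-(k-1)^2}e^{k^2+1/3}$, which is the
theorem of Canfield and McKay \cite{CM}.

\section{Proof of the main theorem}\label{sec:proof}

From now on $k$ is large. Implied constants, and the positive constants $c,c'$,
which may vary between occurrences, depend at most on $C$ unless indicated.

Let $F(s):=\prod_p(1-f(p)p^{-s})^{-1}$ and $F_t:=F(\sigma-it)$. For $\sigma>1/2$ the
product converges almost surely and in every $L^q$, $q<\infty$, and
$\E|F_t|^{2k}=G$. The process $F_t$ is stationary, since $f(p)p^{it}$ has the same
law as $f(p)$. We write $\E_t$ for expectation weighted by $|F_t|^{2k}/G$.

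By a \emph{measure} we mean a finitely supported real measure on $\R$ of mass $1$ and
total variation at most $3$. The unit mass at $t$ is denoted $[t]$. For measures
$\mu,\nu$, define
\begin{equation}
 \Phi(\mu,\nu):=\frac1G\,\E\exp\Big(k\int\log F_t\,d\mu(t)
 +k\int\overline{\log F_t}\,d\nu(t)\Big).
\end{equation}
This is unchanged by a common translation of $\mu$ and $\nu$. Put
\[
 m_r:=\int t^rd\mu,\qquad m_r':=\int t^rd\nu,\qquad \rho_r:=\int|t|^r\,d(|\mu|+|\nu|).
\]
A \emph{form of weight $r$} is a real polynomial in the $m_j,m_j'$ that is
homogeneous of degree $r$ when $m_j$ and $m_j'$ have degree $j$. By H\"older's
inequality, each of its monomials is $O_r(\rho_r)$.

\begin{proof}[Proof of the main theorem]
We use three bounds from later sections. The first one also locates the saddle point.

\begin{itemize}
\item First bound (Theorem \ref{thm:exp}). Let $\sigma>1/2$ be any number with
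$\delta\log k\le2C$. There are forms $K_r$ of weight $r$, and an absolute constant
$c_0>0$, such that for all measures supported in $|t|\le c_0/\log k$,
\begin{equation}\label{eq:exp}
 \Phi(\mu,\nu)=\exp\Big(\sum_{r=1}^4\frac{i^r}{r!}K_r+O(k^2\delta^{-5}\rho_5)\Big).
\end{equation}
For some forms $E_r$ with bounded coefficients,
\begin{equation}\label{eq:Kr}
 K_r=k^2\delta^{-r}\Big(\Gamma_r(2\delta\log k)\iint(t-t')^r\,d\mu(t)\,d\nu(t')
 +\delta E_r\Big).
\end{equation}
Moreover $K_1=-\frac{G'}{2G}(m_1-m_1')$, and both $m_2$ and $m_2'$ have coefficient
$kv$ in $K_2$.
\end{itemize}

In particular,
\begin{equation}\label{eq:Gprime}
 -\frac{G'}{2G}=\frac{k^2}{\delta}\big(k^{-2\delta}+O(\delta)\big),\qquad
 v=\frac k{\delta^2}\big(\Gamma_2(2\delta\log k)+O(\delta)\big).
\end{equation}
The saddle point solves $-G'/(2kG)+1/\eta=L$. The left side decreases with $\sigma$.
By \eqref{eq:Gprime} and $\eta\ge\delta/2$, it is less than $L$ when $\delta=2k/L$.
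So the saddle point has $\delta<2k/L\le2C/\log k$, and
\begin{equation}\label{eq:saddle}
 \delta L=k^{1-2\delta}+\delta/\eta+O(k\delta).
\end{equation}
Except in \S\ref{sec:euler}, we now take $\sigma$ to be the saddle point. Put
$\kappa:=(2\pi/v)^{1/2}$ and $b:=v+\eta^{-2}$. From \eqref{eq:Gprime},
\eqref{eq:saddle} and $k\ll L/\log L$ we get
\begin{equation}\label{eq:sizes}
 \delta\asymp\frac kL\ll\frac1{\log L},\qquad 2\delta\log k=\xi+O(\delta),\qquad
 \kappa\asymp\frac{\delta}{\sqrt k},\qquad b=v\,(1+O(1/k)).
\end{equation}
Taking real parts in \eqref{eq:exp}, we see that if $\mu$ has mean zero and is
supported in $|t|\le\min(\delta,c_0/\log k)$, then
\begin{equation}\label{eq:local}
 \Phi(\mu,\mu)\le\exp\big(-kv\,m_2+O(k^2\delta^{-4}\rho_4)\big).
\end{equation}

Write $k=N+\theta$ with $N=\lfloor k\rfloor$. Set $T:=L^{10}$,
$t_0:=\delta k^{-1/2}\log k$ and $t_1:=\eta k^{-1/2}\log^2k$, and define the
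smoothed Perron integral
\begin{equation}
 \cS:=\int_\R F_t\,x^{-it}W(t)\,dt,\qquad
 W(t):=\frac1{1-it/\eta}\Big(\frac{\sin(t/T)}{t/T}\Big)^{2N}.
\end{equation}
Call $u\in\R^n$ \emph{remote} if $\max|u_i-u_j|>t_0$ or $\max|u_j|>t_1$.

\begin{itemize}
\item Second bound (Theorem \ref{thm:remote}). Let $n\in\{2N,2N+2\}$, and let
$\alpha_1,\dots,\alpha_n$ have sum $2k$ and satisfy $|\alpha_j-1|\le2/k$. Then
\begin{equation}\label{eq:remote}
 \int_{u\ \mathrm{remote}}\E\prod_{j=1}^n|F_{u_j}|^{\alpha_j}\,\prod_{j=1}^n|W(u_j)|\,du
 \ll k^{-1}G\,\eta\,\kappa^{n-1}.
\end{equation}
\item Third bound (Lemmas \ref{lem:R} and \ref{lem:cut}). With
$R_t:=\cS/(\kappa F_tx^{-it})$,
\begin{equation}\label{eq:R}
 \big(\E_t|R_t-1|^4\big)^{1/4}\ll k^{-1/10}\qquad(|t|\le t_1).
\end{equation}
Also, for some number $\omega=1+O(L^{-9})$,
\begin{equation}\label{eq:cut}
 \big\|\omega\,x^{-\eta}S(x)-\cS/(2\pi\eta)\big\|_{2k}\ll L^{-3}G^{1/2k}.
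\end{equation}
\end{itemize}

Expanding $|\cS|^{2N}$ gives
\begin{equation}\label{eq:open}
 \E|\cS|^{2k}=\int_{\R^{2N}}\E\Big[|\cS|^{2\theta}\prod_{j=1}^N
 F_{u_j}\overline{F_{u_{N+j}}}\Big]\,\mathcal W(u)\,du,
\end{equation}
where $\mathcal W(u):=\prod_{j\le N}x^{-i(u_j-u_{N+j})}W(u_j)\overline{W(u_{N+j})}$.
Write $u_j=\bar u+z_j$ with $\sum z_j=0$, so that $du=\sqrt{2N}\,d\bar u\,dz$, where
$dz$ is Euclidean measure on the hyperplane. Let $\mathcal C$ be the region
$|\bar u|\le t_1$, $\|z\|_\infty\le t_0$.

\smallskip\noindent\emph{Outside $\mathcal C$.}
Such a $u$ is remote, and it stays remote if coordinates are appended. With
$\lambda:=\kappa\prod_j|F_{u_j}|^{1/2N}$, we have
\[
 |\cS|^{2\theta}\le\lambda^{2\theta}+\lambda^{2\theta-2}\Big(\int|F_tW(t)|\,dt\Big)^2 .
\]
The two terms lead to integrals of the type \eqref{eq:remote}, with $n=2N$ and
$n=2N+2$. So this region contributes $O(k^{-1}G\eta\kappa^{2k-1})$.

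\smallskip\noindent\emph{The factor $|\cS|^{2\theta}$.}
In $\mathcal C$, the expectation in \eqref{eq:open} equals
$G\kappa^{2\theta}\,\E_{\bar u}[\Pi\,|R_{\bar u}|^{2\theta}]$, where
$\Pi:=|F_{\bar u}|^{-2N}\prod_{j\le N}F_{u_j}\overline{F_{u_{N+j}}}$. Let
\begin{equation}\label{eq:munu}
 \mu:=\frac1k\Big(\theta[0]+\sum_{j\le N}[z_j]\Big),\qquad
 \nu:=\frac1k\Big(\theta[0]+\sum_{j>N}[z_j]\Big),\qquad \mu^*:=\mu+\nu-[0].
\end{equation}
Then $\E_{\bar u}\Pi=\Phi(\mu,\nu)$ and $\E_{\bar u}|\Pi|^2=\Phi(\mu^*,\mu^*)$, and
$\mu^*$ has mean zero. Note that $\big||R|^{2\theta}-1\big|\le\big||R|^2-1\big|$.
By Cauchy--Schwarz, \eqref{eq:R} and \eqref{eq:local},
\begin{equation}\label{eq:dropR}
 \E_{\bar u}\big[\Pi\,|R_{\bar u}|^{2\theta}\big]=\Phi(\mu,\nu)
 +O\Big(k^{-1/10}\exp\big(-\tfrac v2\|z\|_2^2+O(k\delta^{-4}\|z\|_4^4)\big)\Big).
\end{equation}
For $n\ge2N$ and any real $z_j$, H\"older's inequality gives
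\begin{equation}\label{eq:holder}
 \int_\R\prod_{j=1}^n\Big(1+\frac{(t+z_j)^2}{\eta^2}\Big)^{-1/2}dt
 \le\int_\R\Big(1+\frac{t^2}{\eta^2}\Big)^{-n/2}dt\ll\frac{\eta}{\sqrt k}.
\end{equation}
By this and part (i) of the auxiliary lemma below, the error in \eqref{eq:dropR}
contributes $O(k^{-1/10}G\eta\kappa^{2k-1})$ to \eqref{eq:open}.

\smallskip\noindent\emph{The main term.}
Put $s:=N^{-1}\sum_{j\le N}z_j$, so that $m_1=-m_1'=Ns/k$. The saddle point equation
says that $K_1=2Ns(L-1/\eta)$. Taylor expansion of $\log W$ therefore gives, in
$\mathcal C$,
\[
 \mathcal W(u)=\exp\Big(-iK_1-\frac{N\bar u^2}{\eta^2}-\frac{\|z\|_2^2}{2\eta^2}
 +O(k^{-1/3})\Big).
\]
The remainder in \eqref{eq:exp} is $O(k^{-1/2}\log^5k)$ there. Hence
\[
 \Phi(\mu,\nu)\mathcal W(u)=\exp\Big(-\frac{N\bar u^2}{\eta^2}-\frac{Q(z)}2
 -\frac{iK_3}6+\frac{K_4}{24}+O(k^{-1/3})\Big),
\]
where, by the first bound,
\begin{equation}\label{eq:Q}
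 Q(z):=K_2+\frac{\|z\|_2^2}{\eta^2}
 =b\|z\|_2^2+2N^2s^2\delta^{-2}\big(\Gamma_2+O(\delta)\big).
\end{equation}
The $O(\delta)$ here does not depend on $z$. So on the hyperplane, $Q$ has the
eigenvalue $b$ with multiplicity $2N-2$, and one more eigenvalue
$b'=2b(1+O(\delta+1/k))$. Part (ii) of the auxiliary lemma, with part (i) for the
error term, yields
\[
 \int_{\mathcal C}\Phi(\mu,\nu)\mathcal W(u)\,du
 =\sqrt{2\pi}\,\eta\Big(\frac{2\pi}b\Big)^{N-1}\Big(\frac{2\pi}{b'}\Big)^{1/2}
 \big(e^{\Theta(\xi)}+O(\delta+k^{-1/3})\big).
\]
Now $\Theta(\xi)$ is bounded and $\kappa^2=(2\pi/b)(1+O(1/k))$. Adding the three
contributions, we obtain
\begin{equation}\label{eq:smooth}
 \E|\cS|^{2k}=\sqrt\pi\,\eta\,G\Big(\frac{2\pi}b\Big)^{k-1/2}e^{\Theta(\xi)}
 \big(1+O(\delta+k^{-1/10})\big).
\end{equation}
In particular $\|\cS/\eta\|_{2k}\gg L^{-1}G^{1/2k}$. So \eqref{eq:cut} and the
triangle inequality give
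\[
 M_k(x)=\Big(\frac{x^\eta}{2\pi\eta}\Big)^{2k}\,\E|\cS|^{2k}\,\big(1+O(k/L^2)\big).
\]
Since $\eta^2b=1+\eta^2v$, this and \eqref{eq:smooth} prove \eqref{eq:main}.
\end{proof}

\begin{aux}
Let $z$ be a centered Gaussian vector in $\R^{2N}$ whose covariance is at most
$v^{-1}$ times the identity. Let $\mathbf 1$ be the indicator of $\|z\|_\infty\le t_0$.
\begin{enumerate}
\item[(i)] For every fixed $B>0$, we have
$\E[\mathbf 1\exp(Bk\delta^{-4}\|z\|_4^4)]\ll_B1$.
\item[(ii)] Suppose $z$ has density proportional to $e^{-Q/2}$ on $\sum z_j=0$, and
evaluate $K_3,K_4$ at the measures $\mu,\nu$ of \eqref{eq:munu}. Then
$\E[\mathbf 1\,e^{-iK_3/6+K_4/24}]=e^{\Theta(\xi)}+O(\delta+k^{-1/2})$.
\end{enumerate}
\end{aux}

\begin{proof}
(i) The variable $Z:=\sqrt v\,\|z\|_4$ is a $1$-Lipschitz function of a standard
Gaussian vector, and $\E Z\le(6N)^{1/4}$. By Gaussian concentration, $Z\le3k^{1/4}$
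outside an event of probability at most $e^{-\sqrt k/2}$. The exponent is
$O_B(Z^4/k)$, so it is bounded outside that event. It is $O_B(\log^4k)$ wherever
$\mathbf 1=1$. This proves (i).

(ii) Let $X_0,\dots,X_{2N}$ be independent standard normal variables. We may take
\[
 \sqrt b\,z_j=X_j-\overline X_{\pm}\pm X_0\sqrt{b/(2Nb')},
\]
where the sign is $+$ for $j\le N$ and $-$ for $j>N$, and $\overline X_\pm$ is the
average of the $X_j$ over the corresponding half. Put $\epsilon:=\delta+k^{-1/2}$.
With errors measured in any fixed $L^q$ norm, expanding the powers gives
\begin{align*}
 \sqrt k\,b^{1/2}m_1&=\tfrac12X_0+O(\epsilon), & b\,m_2&=1+O(\epsilon),\\
 \sqrt k\,b^{3/2}m_3&=\tfrac32X_0+\frac1{\sqrt k}\sum_{j=1}^N(X_j^3-3X_j)+O(\epsilon),
 & b^2m_4&=3+O(\epsilon).
\end{align*}
The same holds for the $m_r'$, with $-X_0$ in place of $X_0$ and the sum taken over
$j>N$. Every monomial of weight $3$ contains a moment of odd order, so
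$k^2\delta^{-3}E_3=O(1)$ in $L^2$. Also $k^2\delta^{-4}E_4=O(1)$ in $L^2$. Since
$b=k\delta^{-2}(\Gamma_2+O(\epsilon))$, it follows from \eqref{eq:Kr} that, up to
errors $O(\epsilon)$ in $L^2$,
\[
 K_3=\frac{\Gamma_3}{\Gamma_2^{3/2}}\,Y,\qquad K_4=\frac{12\,\Gamma_4}{\Gamma_2^2},
 \qquad\text{where}\quad Y:=6X_0+\frac1{\sqrt k}\sum_{j=1}^{2N}\pm(X_j^3-3X_j).
\]
As $K_3$ is real and $K_4\ll k\delta^{-4}\|z\|_4^4$, Cauchy--Schwarz and (i) let us
substitute these expressions at a cost $O(\epsilon)$. We may then drop $\mathbf 1$,
which vanishes with probability $O(ke^{-c\log^2k})$. Finally, $X_j^3-3X_j$ has mean
$0$ and variance $6$, so $\E e^{iaY}=e^{-24a^2}+O(k^{-1/2})$ for bounded real $a$.
Taking $a=-\Gamma_3/(6\Gamma_2^{3/2})$ gives (ii).
\end{proof}

\section{The Euler product}\label{sec:euler}

In this section $\sigma>1/2$ is any number with $\delta\log k\le2C$. For a prime $p$, put
\[
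 w:=p^{-\sigma},\qquad y_p:=k^2w^2,\qquad A_l:=\int p^{ilt}d\mu(t),\qquad
 B_l:=\int p^{-ilt}d\nu(t).
\]
By independence, $\Phi=\prod_p\Phi_p$, where $\Phi_p:=J_p(\mu,\nu)/J_p([0],[0])$ and
\begin{equation}\label{eq:Jp}
 J_p(\mu,\nu):=\frac1{2\pi}\int_{-\pi}^{\pi}
 \exp\Big(k\sum_{l\ge1}\frac{w^l}l\big(A_le^{il\phi}+B_le^{-il\phi}\big)\Big)d\phi .
\end{equation}
We divide the primes at $P:=100k^2$, using Cauchy's estimate below $P$ and a series
expansion above it. This is how Hiary and Rubinstein \cite[\S6]{HR} bound the Taylor
coefficients of the arithmetic factor in the moment conjecture for $\zeta$. Their
polydisc shrinks as more variables are involved. We avoid that loss by treating the
whole exponent in \eqref{eq:Jp} as a single variable in a Banach space.

We say that a function of $(\mu,\nu)$ has an \emph{expansion of size $M$} if it equals
\[
 \sum_{r=1}^4\frac{(i\log p)^r}{r!}\,P_r+O\big(M\rho_5\log^5p\big),
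\]
where each $P_r$ is a form of weight $r$ with coefficients $O(M)$.

\subsection{The small primes: a zero-free ball}

\begin{lem}\label{lem:small}
There is an absolute $c_0>0$ such that, for $p\le P$ and measures supported in
$|t|\le c_0/\log k$, the function $\log\Phi_p$ has an expansion of size $kp^{-\sigma}$.
\end{lem}

\begin{proof}
Put $\Lambda:=kw$, $\ell(\phi):=-w^{-1}\log(1-we^{i\phi})$ and
$g_0(\phi):=\ell(\phi)+\ell(-\phi)$. Uniformly for $0<w\le2^{-1/2}$, the function
$\ell$ is bounded and holomorphic in $|\Im\phi|\le1/4$, and
\[
 g_0(0)-g_0(\phi)=\frac1w\log\Big(1+\frac{2w(1-\cos\phi)}{(1-w)^2}\Big)\asymp\phi^2
 \qquad(-\pi\le\phi\le\pi).
\]
Let $\mathcal H$ be the space of bounded $2\pi$-periodic holomorphic functions on
$|\Im\phi|<1/8$, with the supremum norm. For $g\in\mathcal H$, let
$J(g):=\int_{-\pi}^\pi e^{\Lambda(g_0+g)}d\phi$.

We claim that $J(g)\ne0$ for $\|g\|\le\epsilon$, where $\epsilon>0$ is absolute. By
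Rouch\'e's theorem, $g_0+g$ has a critical point $\phi_0=O(\epsilon)$. For real $\phi$, let
\[
 d(\phi):=(g_0+g)(\phi_0+\phi)-(g_0+g)(\phi_0),\qquad d_0(\phi):=g_0(\phi)-g_0(0).
\]
Both functions vanish to second order at $0$, and $d''-d_0''=O(\epsilon)$. Thus
$d-d_0=O(\epsilon\phi^2)$, and for small $\epsilon$,
\[
 \int_{-\pi}^\pi\big|e^{\Lambda d}-e^{\Lambda d_0}\big|\,d\phi
 \ll\int_{-\pi}^\pi\epsilon\Lambda\phi^2e^{-c\Lambda\phi^2}d\phi
 \ll\epsilon\min(1,\Lambda^{-1/2})\ll\epsilon\int_{-\pi}^\pi e^{\Lambda d_0}d\phi .
\]
So $\int e^{\Lambda d}d\phi\neq0$. By periodicity we may move the path in $J(g)$ to
$\phi_0+[-\pi,\pi]$, and the claim follows.

Therefore $\Psi(g):=\log(J(g)/J(0))$ is holomorphic for $\|g\|<\epsilon$, and clearly
$\Re\Psi\le\Lambda\epsilon$ there. The Borel--Carath\'eodory inequality on complex
lines gives $\Psi\ll\Lambda$ for $\|g\|\le\epsilon/2$. By Cauchy's estimate and
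polarization,
\begin{equation}\label{eq:Psi}
 \Psi(g)=\sum_{j=1}^4\frac{\Psi_j(g,\dots,g)}{j!}+O(\Lambda\|g\|^5)\qquad(\|g\|\le\epsilon/4),
\end{equation}
where the $\Psi_j$ are multilinear of norm $O(\Lambda)$.

Now $\log\Phi_p=\Psi(g)$ for
$g=\int\gamma_+(t\log p)\,d\mu+\int\gamma_-(t\log p)\,d\nu$, where
$\gamma_\pm(\tau)\in\mathcal H$ is the function
$\phi\mapsto\ell(\pm(\phi+\tau))-\ell(\pm\phi)$. With
$\varrho:=\rho_5^{1/5}\log p\ll c_0$, Taylor's theorem in $\mathcal H$ gives
\[
 g=\sum_{r=1}^4\frac{(\log p)^r}{r!}\big(m_r\gamma_+^{(r)}(0)+m_r'\gamma_-^{(r)}(0)\big)
 +O(\varrho^5),
\]
and the $r$-th term has norm $O(\varrho^r)$. For small $c_0$ we may substitute this in
\eqref{eq:Psi}. The terms of weight at least $5$ are $O(\Lambda\varrho^5)$, and the
others give the required expansion.

It remains to see that the forms are real. The $\Psi_j$ are real multiples of joint
cumulants for the even density proportional to $e^{\Lambda g_0}$. They are therefore
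real on the functions $i^{-r}\gamma_\pm^{(r)}(0)$, which have real Fourier coefficients.
\end{proof}

\subsection{The large primes: a series expansion}

Define $H_a$ by $\exp(k\sum_lA_lX^l/l)=\sum_aH_a(A)X^a$. It is a polynomial with
non-negative coefficients, whose sum is $\binom{k+a-1}a\le k^a$. In each of its
monomials the indices add up to $a$. For every prime, \eqref{eq:Jp} becomes
\begin{equation}\label{eq:series}
 J_p=\sum_{a\ge0}w^{2a}H_a(A)H_a(B)=1+y_pA_1B_1+\cdots .
\end{equation}

\begin{lem}\label{lem:large}
For $p>P$ and all measures $\mu,\nu$, the function $\log\Phi_p-y_p(A_1B_1-1)$ has an
expansion of size $y_p^2$.
\end{lem}

\begin{proof}
Here $y_p\le1/100$. Taking the logarithm of \eqref{eq:series}, we get
$\log J_p=y_pA_1B_1+\sum_{a\ge2}y_p^aU_a$, where $U_a$ is a polynomial in the $A_l$
and $B_l$. The absolute values of its coefficients sum to at most $2^a$, by comparison
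with $-\log(1-y/(1-y))$.

Each monomial of $U_a$ is the integral of $\exp(i\log p\sum_j\pm l_jt_j)$, where
$\sum l_j=2a$, against a product of at most $2a$ copies of $\mu$ and $\nu$. That
product has mass $1$ and total variation at most $9^a$. Taylor's theorem for the
exponential shows that the monomial, minus $1$, has an expansion of size $a^59^a$.
The constant terms add up to $\log J_p([0],[0])$, and
$\sum_{a\ge2}a^5(18y_p)^a\ll y_p^2$.
\end{proof}

\subsection{Summing over the primes}

\begin{thm}\label{thm:exp}
The expansion \eqref{eq:exp} holds with forms satisfying \eqref{eq:Kr}. We have
$K_1=-\frac{G'}{2G}(m_1-m_1')$, and $m_2,m_2'$ have coefficient $kv$ in $K_2$.
\end{thm}

\begin{proof}
For $1\le r\le5$, the estimates of Mertens and Chebyshev give
\begin{align}
 \sum_{p>P}y_p\log^rp&=k^2\delta^{-r}\big(\Gamma_r(2\delta\log k)+O(\delta)\big),
 \label{eq:mertens}\\
 \sum_{p\le P}\frac{k\log^rp}{p^{\sigma}}+\sum_{p>P}y_p^2\log^rp
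 &\ll k^2\log^{r-1}k\ll k^2\delta^{1-r}.\label{eq:cheb}
\end{align}
Expand $A_1B_1=\iint p^{i(t-t')}d\mu\,d\nu$ to fourth order, and sum Lemmas
\ref{lem:small} and \ref{lem:large} over $p$. This proves \eqref{eq:exp} and
\eqref{eq:Kr}.

Next take $\mu=[0]+\epsilon([t]-[0])$ and $\nu=[0]$, divide $\log\Phi$ by $\epsilon$,
and let $\epsilon\to0$. The limit is $k\,\E_0(\log F_t-\log F_0)$. Comparing powers
of $t$ shows that $m_r$ has coefficient $(-1)^rk\,\E_0(\log F)^{(r)}(\sigma)$ in $K_r$.
In the same way, $m_r'$ has $(-1)^r$ times this coefficient. For $r=1$, use
$G'/G=2k\,\Re\,\E_0(\log F)'(\sigma)$. For $r=2$, the prime $p$ contributes to
$\E_0(\log F)''(\sigma)$ the amount $(\log p)^2/J_p([0],[0])$ times
\[
 \frac1{2\pi}\int_{-\pi}^\pi\frac{we^{i\phi}\,d\phi}{(1-we^{i\phi})^{k+2}(1-we^{-i\phi})^{k}}
 =kw^2\,{}_2F_1(k+1,k+2;2;w^2).
\]
By \eqref{eq:Gv}, these contributions sum to $v$.
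\end{proof}

\section{Remote shifts}\label{sec:remote}

\subsection{An attraction between the shifts}

Define
\[
 D(t):=\sum_{p>P}\frac{1-y_p}{p^{1+\delta}}\big(1-\cos(t\log p)\big),\qquad
 \Delta(t):=\Big(1-\frac4k\Big)D(t)+\log^+\frac{|t|}{2T}.
\]

\begin{lem}\label{lem:global}
If $\mu$ is non-negative, then
$\Phi(\mu,\mu)\le\exp\big(-k^2\iint D(t-t')\,d\mu(t)\,d\mu(t')\big)$.
\end{lem}

\begin{proof}
Here $B_l=\overline{A_l}$ and $|A_l|\le1$. So \eqref{eq:series} gives
$J_p(\mu,\mu)\le J_p([0],[0])-y_p(1-|A_1|^2)$. Thus $\Phi_p\le1$ for every $p$. For
$p>P$ we also have $J_p([0],[0])\le(1-y_p)^{-1}$, and hence
$\Phi_p\le\exp(-y_p(1-y_p)(1-|A_1|^2))$.
\end{proof}

\begin{lem}\label{lem:Delta}
For all real $t$,
\begin{equation}\label{eq:D1}
 \Delta(t)\ge\frac{vt^2}{2k}\Big(1-O\Big(\delta+\frac1k+\frac{t^2}{\delta^2}\Big)\Big),
 \qquad \Delta(t)\gg\min\Big(1,\frac{t^2}{\delta^2}\Big).
\end{equation}
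For each fixed $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $k$,
\begin{equation}\label{eq:D2}
 \int_{|t|\ge\epsilon\delta}e^{-k\Delta(t)/5}dt\le\kappa\,e^{-c_\epsilon k},\qquad
 \int_\R e^{-k\Delta(t)/5}dt\ll\kappa .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from $1-\cos a\ge a^2/2-a^4/24$, together with
\eqref{eq:mertens}, \eqref{eq:cheb} and \eqref{eq:Gprime}.

Let $\epsilon\delta\le|t|\le2T^2$. We use two standard facts. First,
$\sum_{p\le X}p^{-1-it}=\log\zeta(1+1/\log X+it)+O(1)$ for $X\ge2$. Second,
$(\zeta'/\zeta)(a+it)\ll\log(|t|+2)+1/|t|$ for $a>1$ \cite[Theorem 6.7]{MV}. With
$\log Y:=30\log L+1/|t|$, they give
\[
 \sum_{Y<p\le X}\frac{1-\cos(t\log p)}p=\log\frac{\log X}{\log Y}+O(1)\qquad(X\ge Y).
\]
Take $\log X:=B\log Y+1/\delta$ with a large absolute constant $B$. Then $Y>P$, and
$X^\delta\ll_\epsilon1$ by \eqref{eq:sizes}. Therefore
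\[
 \Delta(t)\gg_\epsilon\log\Big(2+\min\Big(\frac{|t|}\delta,\frac1{\delta\log L}\Big)\Big).
\]
For $|t|>2T^2$ we use $\Delta(t)\ge\log(|t|/2T)$. Taking $\epsilon$ small now proves
the second part of \eqref{eq:D1}. With $c$ depending on $\epsilon$, we also get
\[
 \int_{|t|\ge\epsilon\delta}e^{-k\Delta(t)/5}dt
 \ll\delta\,2^{-ck}+T^2\Big(2+\frac1{\delta\log L}\Big)^{-ck}+T^{2-k/5}.
\]
The middle term is at most $L^{20}2^{-ck}$, which suffices if $k\ge\log^2L$. Otherwise
$1/(\delta\log L)\ge\sqrt L$, and that term is at most $L^{20-ck/2}$. Since
$\kappa\asymp\delta/\sqrt k\gg1/L$, the first part of \eqref{eq:D2} follows. The
second part follows from the first and \eqref{eq:D1}.
\end{proof}

For $n\in\{2N,2N+2\}$ and $u\in\R^n$, define the energy
\[
 V(u):=\frac12\sum_{i<j}\Delta(u_i-u_j).
\]
It is translation invariant. Let $\int^*$ denote integration modulo translations,
that is, with one coordinate set to zero. The choice of coordinate does not matter.
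By averaging, every $u$ has an index $i$ such that
\begin{equation}\label{eq:pivot}
 \sum_j\Delta(u_j-u_i)\le4V(u)/n .
\end{equation}
Since $n/8\ge k/5$, summing over $i$ and using \eqref{eq:D2} gives, for a constant $B_1$,
\begin{equation}\label{eq:crude}
 \int^*e^{-V/2}\le(B_1\kappa)^{n-1}.
\end{equation}

\subsection{Bounding the remote region}

\begin{thm}\label{thm:remote}
The estimate \eqref{eq:remote} holds.
\end{thm}

\begin{proof}
The expectation in \eqref{eq:remote} is $G\,\Phi(\mu,\mu)$, where
$\mu=\frac1{2k}\sum\alpha_j[u_j]$. Let $\epsilon>0$ be a small constant. We separate
two cases according to the diameter $\max|u_i-u_j|$.

\smallskip\noindent\emph{Diameter at most $\epsilon\delta$.}
Write $u_j=t+z_j$ with $\sum\alpha_jz_j=0$. By \eqref{eq:local}, for some constant $B$,
\[
 \Phi(\mu,\mu)\le\prod_jg(z_j),\qquad
 g(z):=\exp\big(-\tfrac12(1-2/k)vz^2+Bk\delta^{-4}z^4\big).
\]
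Fix $\epsilon$ so small that \eqref{eq:local} applies and $g(z)\le e^{-vz^2/4}$ for
$|z|\le\epsilon\delta$. On that interval,
$g(z)-e^{-vz^2/2}\ll k^{-1}(vz^2+v^2z^4)e^{-vz^2/4}$. So the integral of $g$ over it
is at most $\kappa(1+O(1/k))$.

As coordinates we use $t$ and all but one of the $z_j$. The Jacobian is $O(k)$, and
the omitted factor $g$ is at most $1$. If the diameter exceeds $t_0$, then some
$|z_j|>t_0/2$. We keep that coordinate, whose integral is
$O(\kappa e^{-c\log^2k})$, and apply \eqref{eq:holder} to the integral over $t$. If
the diameter is at most $t_0$, then remoteness and $t_0=o(t_1)$ give $|t|\ge t_1/2$
and $|u_j|\ge|t|/2$ for all $j$. The integral over $t$ is then
$O(\eta e^{-c\log^4k})$. In total, this case contributes
$O(k^2e^{-c\log^2k}G\eta\kappa^{n-1})$.

\smallskip\noindent\emph{Diameter greater than $\epsilon\delta$.}
We have $\alpha_i\alpha_j\ge1-4/k$, and
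\[
 |W(t)|\le\frac{e^{-2N\log^+(|t|/T)}}{(1+t^2/\eta^2)^{1/2}},\qquad
 \log^+\frac{|u_i-u_j|}{2T}\le\log^+\frac{|u_i|}T+\log^+\frac{|u_j|}T .
\]
By Lemma \ref{lem:global}, the integrand is therefore at most
$Ge^{-V(u)}\prod_j(1+u_j^2/\eta^2)^{-1/2}$. In view of \eqref{eq:holder}, it is enough
to show that this case contributes at most $e^{-ck}\kappa^{n-1}$ to $\int^*e^{-V}$.

By \eqref{eq:crude}, the region $V>B_2k$ contributes at most $e^{-k}\kappa^{n-1}$ if
the constant $B_2$ is large. So suppose $V\le B_2k$. Choose $i$ as in
\eqref{eq:pivot} and set $u_i=0$. Then $\sum_j\Delta(u_j)\ll1$. By \eqref{eq:D1}, the set
\[
 \mathcal I:=\{j:|u_j|\le\delta k^{-1/4}\}
\]
omits only $O(\sqrt k)$ indices. One omitted index $j_0$ has
$|u_{j_0}|>\epsilon\delta/2$. There are $e^{o(k)}$ choices of $(i,\mathcal I,j_0)$.
Fix one, and discard the terms of $V$ having both indices outside $\mathcal I$.

For each $j\notin\mathcal I$, H\"older's inequality and \eqref{eq:D2} give
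\[
 \int\exp\Big(-\frac12\sum_{l\in\mathcal I}\Delta(u_j-u_l)\Big)du_j
 \le\int_\R e^{-|\mathcal I|\Delta(t)/2}dt\ll\kappa .
\]
For $j=j_0$ the bound improves to $\kappa e^{-c'k}$, because every
$|u_{j_0}-u_l|\ge\epsilon\delta/4$. Let $\bar u$ now be the average of the $u_l$ with
$l\in\mathcal I$. By \eqref{eq:D1}, the terms of $V$ inside $\mathcal I$ sum to at least
\[
 (1-o(1))\frac v{4k}\sum_{\substack{l<l'\\ l,l'\in\mathcal I}}(u_l-u_{l'})^2
 =(1-o(1))\frac v2\sum_{l\in\mathcal I}(u_l-\bar u)^2 .
\]
The resulting Gaussian integral is $e^{o(k)}\kappa^{|\mathcal I|-1}$. The total is
at most $e^{-c'k+o(k)}\kappa^{n-1}$, as required.
\end{proof}

\section{The fractional power and the sharp cutoff}\label{sec:frac}

It remains to prove the two parts of the third bound.

\begin{lem}\label{lem:R}
The estimate \eqref{eq:R} holds.
\end{lem}

\begin{proof}
All norms in this proof are taken with respect to $\E_t$. We have
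\[
 R_t=\frac1\kappa\int_\R X(\tau)W(t+\tau)\,d\tau,\qquad X(\tau):=x^{-i\tau}F_{t+\tau}/F_t .
\]
For $a,a'\in\{0,1,2\}$, put $\mu_a:=(1-a/k)[0]+(a/k)[\tau]$. Then
\[
 \E_t\,X(\tau)^a\,\overline{X(\tau)}^{\,a'}=x^{-i(a-a')\tau}\,\Phi(\mu_a,\mu_{a'}).
\]
Lemma \ref{lem:global} gives $\|X(\tau)\|_4\le e^{-(k-2)D(\tau)}$, and so
$\|X(\tau)\|_4|W(t+\tau)|\le e^{-k\Delta(\tau)}$. By Minkowski's inequality and Lemma
\ref{lem:Delta}, the range $|\tau|>t_0$ contributes $O(e^{-c\log^2k})$ to $R_t$ in $L^4$.

For $|\tau|\le t_0$ we apply \eqref{eq:exp}. Here $\rho_r\ll|\tau|^r/k$,
$K_1=(a-a')\tau(L-1/\eta)$ and $K_2=(a+a')v\tau^2+O(\tau^2/\delta^2)$. Hence
\[
 \E_t\,X(\tau)^a\,\overline{X(\tau)}^{\,a'}
 =e^{-(a+a')v\tau^2/2}\big(1+O(k^{-1/2}\log^3k)\big).
\]
Expanding the fourth power, we find that
$\|X(\tau)-e^{-v\tau^2/2}\|_4\ll k^{-1/10}e^{-v\tau^2/2}$. In this range we also have
$W(t+\tau)=1+O(k^{-1/2}\log^2k)$. Since $\int_\R e^{-v\tau^2/2}d\tau=\kappa$, another
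application of Minkowski's inequality completes the proof.
\end{proof}

For the cutoff we need the transferred form of M.~Riesz's theorem. For $q\ge2$ and
all $y$,
\begin{equation}\label{eq:riesz}
 \Big\|\sum_{n\le y}c_nf(n)\Big\|_q\ll q\,\Big\|\sum_nc_nf(n)\Big\|_q .
\end{equation}
We recall the argument (compare \cite{AOS}). In a finite sum, replace $f(p)$ by
$f(p)e^{i\lfloor A\log p\rfloor\phi}$, which does not change its law. For large $A$,
the sum over $n\le y$ becomes a partial sum of a Fourier series in $\phi$, and Riesz's
theorem on the circle applies. The inequality then extends to $L^q$ limits of finite
sums.

\begin{lem}\label{lem:cut}
The estimate \eqref{eq:cut} holds.
\end{lem}

\begin{proof}
Let $\psi$ be the density of a sum of $2N$ independent uniform variables on
$[-1/T,1/T]$. It is supported in $[-h,h]$, where $h:=2N/T\ll L^{-9}$. Put
$\Omega(y):=\int_{-\infty}^ye^{\eta u}\psi(u)\,du$ and $\omega:=\Omega(h)=1+O(h)$.
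Then $W(t)=\int\eta e^{-\eta y}\Omega(y)e^{ity}dy$, and Fourier inversion gives
\[
 \mathcal E:=\omega\,x^{-\eta}S(x)-\frac{\cS}{2\pi\eta}
 =\sum_n\frac{f(n)}{n^\sigma}\,g\Big(\log\frac xn\Big),\qquad
 g(y):=e^{-\eta y}\big(\omega\mathbf 1_{y\ge0}-\Omega(y)\big).
\]
The function $g$ is supported in $[-h,h]$ and has total variation $O(1)$. Let
$J:=[-1/h,1/h]$, and compare $\mathcal E$ with
\[
 \mathcal E_1:=\frac h2\int_JF_t\,x^{-it}dt
 =\sum_n\frac{f(n)}{n^\sigma}\,g_1\Big(\log\frac xn\Big),\qquad
 g_1(y):=\frac{\sin(y/h)}{y/h}.
\]
The ratio $g/g_1$, extended by zero outside $[-h,h]$, also has total variation $O(1)$.
So partial summation and \eqref{eq:riesz} give
$\|\mathcal E\|_{2k}\ll k\|\mathcal E_1\|_{2k}$.

Since $J\subset[-T,T]$, the $\log^+$ terms in $V$ vanish on $J^{2N}$. By H\"older's
inequality, Lemma \ref{lem:global} and \eqref{eq:crude},
\[
 \E\Big(\int_J|F_t|\,dt\Big)^{2k}\le|J|^{2\theta}\,\E\Big(\int_J|F_t|^{k/N}dt\Big)^{2N}
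 \le|J|^3\,G\,(B_1\kappa)^{2N-1}.
\]
Hence $\|\mathcal E_1\|_{2k}\ll h^{1/2}G^{1/2k}$. Finally, $kh^{1/2}\ll L^{-3}$.
\end{proof}

\end{document}
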